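\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{ceg}[equation]{Counterexample}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cW}{\mathcal W}
\newcommand{\Ig}{\mathrm{Ig}}

\begin{document}

\title{On good reduction of Shimura varieties beyond parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimura varieties of PEL type have good reduction at hyperspecial level, and the theory of local models has uncovered a few further ``exotic'' cases, at special parahoric level for ramified groups. We exhibit exotic behavior of another kind: compact Shimura surfaces, attached to groups which are split at $p=2$ or $3$, whose level contains no parahoric subgroup and which nevertheless have potentially good reduction. We then classify all cases of potentially good reduction for anisotropic unitary groups in two variables at a completely split prime. The dimension, the prime, and the level at the indefinite places are arbitrary.
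\end{abstract}
\maketitle

\section{Introduction}

The first question about the reduction of a Shimura variety at a prime $p$ is whether it can be made smooth. For PEL varieties of types $A$ and $C$ with hyperspecial level, Kottwitz showed that it can \cite{Ko}. The converse is false. Richarz \cite[Prop.~4.16]{Arz} and Pappas--Rapoport \cite{PR} found smooth local models for ramified unitary groups, and Smithling \cite{Sm} gave the moduli description of Richarz's example. He, Pappas, and Rapoport \cite{HPR} later classified the smooth local models for tamely ramified, absolutely simple groups. Apart from the hyperspecial ones, they all belong to special parahoric subgroups of ramified groups.

These results concern parahoric level, and one preferred integral model. They leave open whether a Shimura variety of deeper level can have some other smooth model. Experience with modular curves suggests that, for a group which is split at $p$ and small level away from $p$, it cannot. In this paper we show that it can, and we settle the question for one classical family.

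Let $F$ be a CM field with maximal totally real subfield $F_0$, and let $p$ be a prime which splits completely in $F$. Let $V$ be an anisotropic Hermitian plane over $F$ which is indefinite at exactly $d\geq1$ real places of $F_0$. Let $S$ be a geometric connected component of the associated unitary Shimura variety, with hyperspecial level at $p$ and neat level $C^p$ away from $p$. This is a compact quotient of a product of $d$ upper half planes, also known as a connected quaternionic Shimura variety. A choice of $p$-adic place of $\overline\QQ$ matches the indefinite places with primes $\mathfrak p_1,\dots,\mathfrak p_d$ above $p$. Put
\[
 \Pi:=SL_2(\ZZ_p).
\]
Each open subgroup $H\subset\Pi^d$ defines a connected finite \'etale cover $S_H\to S$; see \S\ref{ss:model}. These covers are the components of the Shimura varieties with arbitrary level at the $\mathfrak p_i$.

We say that $S_H$ has \emph{potentially good reduction} if it is the geometric generic fiber of a smooth proper algebraic space over the integers of a finite extension of $\breve\QQ_p$. Allowing algebraic spaces is the usual convention for surfaces; cf.\ \cite{LM}.

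Call $H$ \emph{exceptional} if $d=2$, $p\in\{2,3\}$, and $H$ is a normal subgroup of index $p$ in $\Pi^2$ which surjects onto both factors. There is one such subgroup for $p=2$: it consists of the pairs whose images in $SL_2(\FF_2)\cong S_3$ have the same sign. There are two for $p=3$. None of them contains an Iwahori subgroup of $\Pi^2$, or even the pro-$p$ radical of one.

\begin{ceg}\label{ceg}
If $H$ is exceptional, then $S_H$ has potentially good reduction for every neat $C^p$.
\end{ceg}

Our main result is that there are no further surprises in this family.

\begin{thm}\label{main}
Let $p$ and $d$ be arbitrary, and let $H\subset\Pi^d$ be any open subgroup. Then $S_H$ has potentially good reduction if and only if $H=\Pi^d$ or $H$ is exceptional.
\end{thm}

The phenomenon persists if one insists on projective schemes.

\begin{thm}\label{proj}
Let $p=3$ and let $H$ be exceptional. Suppose that $F/F_0$, $V$, and the Shimura datum arise by extension of scalars from a subfield of index $2$ in $F_0$. Then for all sufficiently small $C^p$, the surface $S_H$ has a smooth projective model over the integers of a finite extension of $\breve\QQ_p$.
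\end{thm}

The mechanism is unrelated to that of the earlier exotic cases. For exceptional $H$, the normalization of the hyperspecial model in $S_H$ is locally a $\mu_p$-torsor. Its special fiber is singular, but only has rational double points, and the Brieskorn--Artin simultaneous resolution \cite{Ar74} removes them. For the converse we show that every smooth model is a simultaneous resolution of the normalization, and then find obstructions to such resolutions. One obstruction comes from components of positive genus above the supersingular points of modular curves. In prime level these have been computed explicitly by Edixhoven and Parent \cite{EP}. We only need their existence, which we deduce in any level from the work of Katz and Mazur \cite{KM}.

Theorem \ref{main} is far from a classification for all Shimura varieties. We do not treat other groups or nonsplit primes, and we do not know whether the models can be chosen projective when $p=2$.

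In \S\ref{s:mod} we recall the integral model and compare it with a product of modular curves. In \S\ref{s:ab} we treat abelian covers, establish Counterexample \ref{ceg}, and reduce Theorem \ref{main} to Proposition \ref{key}. That proposition is proved in \S\ref{s:proof}. In \S\ref{s:rem} we prove Theorem \ref{proj} and describe the cohomology of the new models.

\subsection*{Notation}
We write $k=\overline\FF_p$. The letter $L$ denotes a finite extension of $\breve\QQ_p$, with ring of integers $\cO_L$, which we enlarge whenever convenient. We denote by $U\subset B\subset\Pi$ the upper unipotent and upper triangular subgroups, by $\Pi(p^n)$ the principal congruence subgroup, and by $\Pi'$ the closed commutator subgroup.

\section{The moduli problem}\label{s:mod}

\subsection{Hyperspecial level}\label{ss:model}
The moduli scheme of quadruples $(A,\iota,\overline\lambda,\overline\eta)$ attached to $V$ and $C^p$ is smooth of relative dimension $d$ \cite[\S5]{Ko}. It is projective because $V$ is anisotropic \cite{Lan}. Let $\cS$ be the connected component of its base change to $\cO_L$ with geometric generic fiber $S$.

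The $p$-divisible group of $A$ is a product of groups of height $2$, indexed by the primes of $F$ above $p$, and the factors at conjugate primes are dual to each other. Choose a factor $X_i$ above each $\mathfrak p_i$. It has dimension $1$. The factors above the other primes of $F_0$ are \'etale or multiplicative. By the Serre--Tate theorem, the completed local ring at a closed point $x\in\cS_k$ is therefore the universal deformation ring
\begin{equation}\label{ST}
 \cO_L[[u_1,\dots,u_d]]
\end{equation}
of $(X_{1,x},\dots,X_{d,x})$. If $X_{i,x}$ is supersingular, then $X_i$ is supersingular precisely along $u_i=0$ in the special fiber.

The fundamental group of $S(\mathbb C)$ is a congruence subgroup of $SU(V)$. By strong approximation, its action on the Tate modules of the $X_i$ has dense image in $\Pi^d$. Let $S(p^n)\to S$ be the resulting Galois cover with group $SL_2(\ZZ/p^n)^d$. It parametrizes bases of the $X_i[p^n]$ with fixed exterior products $\delta_i$. For $H\supset\Pi(p^n)^d$ we put $S_H:=S(p^n)/H$. We take $L$ large enough for these covers to be defined over it, and we write $\cS_H$ for the normalization of $\cS$ in $S_H$.

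For $T\subset\{1,\dots,d\}$, let $\Sigma_T\subset\cS_k$ be the locus where $X_i$ is supersingular exactly for $i\in T$.

\begin{lem}\label{strata}
Every $\Sigma_T$ is nonempty of codimension $\#T$, and $\cS_k$ contains no rational curve.
\end{lem}

\begin{proof}
On a one-dimensional formal group of constant height $h$, the Hasse invariant trivializes the $(p^h-1)$th power of the cotangent line. Hence the Hodge line bundle of $A$ is torsion on $\Sigma_T$. Since it is ample, $\Sigma_T$ contains no complete curve. Thus if $\Sigma_T\neq\emptyset$ and $\#T<d$, its closure meets a stratum with larger index set. It follows that $\Sigma_{\{1,\dots,d\}}\neq\emptyset$, and \eqref{ST} gives the first claim.

A map $\PP^1\to\cS_k$ is defined over a finite field, and the pullback of the $\ell$-adic Tate module of $A$ is geometrically constant. Hence the Newton polygon is constant. So the image lies in a single $\Sigma_T$, and is a point.
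\end{proof}

\subsection{Comparison with modular curves}
Let $Y$ be a connected component over $\cO_L$ of the open modular curve of some full level $N\geq3$ prime to $p$. Let $Y(p^n)$ be the cover of its generic fiber parametrizing bases of the $p^n$-torsion with a fixed Weil pairing $\zeta$. Let $Y^d_H$ be the normalization of $Y^d$ in $Y(p^n)^d/H$.

\begin{lem}\label{local}
Let $x\in\Sigma_T(k)$, and let $y\in Y^d(k)$ be any point such that $y_i$ is supersingular exactly for $i\in T$. Then $(\cS,x)$ and $(Y^d,y)$ have a common \'etale neighborhood over which $\cS_H$ and $Y_H^d$ are isomorphic.
\end{lem}

\begin{proof}
Choose isomorphisms $X_{i,x}\cong E_{y_i}[p^\infty]$. They identify the two completed local rings, together with their universal $p$-divisible groups. The Weil pairing then takes $\delta_i$ to a primitive $p^n$th root of unity. Changing the isomorphism by an automorphism $g$ raises this root of unity to the power $\deg g$, where $\deg$ is the determinant or the reduced norm. As $\deg$ is surjective onto $\ZZ_p^\times$, we may arrange that the root is $\zeta$. The two covers then agree over the generic fiber of the completed local ring. Normalization commutes with completion by excellence, and we conclude by Artin approximation \cite{Ar69}.
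\end{proof}

\subsection{Smooth models}
We shall use two standard facts about regular schemes.
\begin{enumerate}
\item[(R1)] If a divisorial valuation is centered at a regular point of codimension $\geq2$, then its residue field has the form $k'(t)$, where $t$ is transcendental and $k'$ contains the residue field of the center \cite{Ab}.
\item[(R2)] A rational section of a proper morphism to a regular Noetherian scheme is everywhere defined, provided that no geometric fiber contains a rational curve \cite[Prop.~6.2]{GLL}.
\end{enumerate}

\begin{lem}\label{morph}
Let $\cZ$ be a smooth proper model of $S_H$ over $\cO_L$. Then the identity of the generic fiber extends to a proper birational morphism $f\colon\cZ\to\cS_H$. In particular, $\cS_{H,k}$ is irreducible.
\end{lem}

\begin{proof}
Neither $S$ nor $\cS_k$ contains a rational curve, and by specialization this remains true over larger algebraically closed fields. Applying (R2) on an \'etale cover of $\cZ$ and descending, we obtain a morphism $\cZ\to\cS$. It factors through $\cS_H$ because $\cZ$ is normal. Finally, $\cZ_k$ is smooth and connected, and it surjects onto $\cS_{H,k}$.
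\end{proof}

\section{The case of abelian covers}\label{s:ab}

The abelianization of $SL_2(\ZZ)$ is cyclic of order $12$, generated by a unipotent element. The corresponding cover of the modular curve is obtained by extracting a twelfth root of the discriminant $\Delta$. Its parts of degree $4$ and $3$ have level $4$ and $3$, respectively. Consequently $\Pi'=\Pi$ for $p\geq5$, and there is an isomorphism
\[
 \chi\colon\Pi/\Pi'\xrightarrow{\sim}\ZZ/q,\qquad
 q=4\text{ if }p=2,\quad q=3\text{ if }p=3,
\]
whose associated cover is $z^q=\Delta$. Here we view $\Delta$ as a unit by locally trivializing the Hodge bundle.

Until \S\ref{ss:red} we assume that $p\in\{2,3\}$, that $H\supset(\Pi')^d$, and that $H$ surjects onto every factor. Then
\[
 H=\Bigl\{\,(g_i)\Bigm|\sum\nolimits_i a_i\chi(g_i)=0\text{ for all }a\in\Xi\,\Bigr\}
\]
for a unique subgroup $\Xi\subset(\ZZ/q)^d$. The surjectivity means that every nonzero element of $\Xi$ has at least two nonzero coordinates.

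\subsection{Equations}
Write $\Xi$ as a direct sum of cyclic groups of orders $q_j>1$, with generators $(q/q_j)b_j$ for $b_j=(b_{ji})_i\in\ZZ^d$. The reductions of the $b_j$ are a basis of a subspace $\Xi_0\subset\FF_p^d$, which multiplication by $q/p$ identifies with $\Xi[p]$. On the generic fiber, $Y_H^d\to Y^d$ is given by
\begin{equation}\label{eqns}
 z_j^{q_j}=\prod\nolimits_i\Delta_i^{b_{ji}},
\end{equation}
where $\Delta_i$ is the discriminant on the $i$th factor.

To compute modulo $p$, we use the families
\[
 y^2+uxy+y=x^3\quad(p=2),\qquad y^2=x(x-1)(x+1-u)\quad(p=3).
\]
Each is \'etale and surjective over the moduli stack of elliptic curves in characteristic $p$, and is supersingular only at $u=0$. Their discriminants are
\begin{equation}\label{disc}
 \Delta=1+u^3\quad(p=2),\qquad\Delta=(1-u^2)^2\quad(p=3).
\end{equation}
The form $d\Delta/\Delta$ is independent of the trivialization because $p\mid12$. By \eqref{disc}, it vanishes exactly at the supersingular points.

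\begin{lem}\label{normal}
The equations \eqref{eqns} define $Y_H^d$ over $\cO_L$. The special fiber $\cS_{H,k}$ is normal, and its embedding dimension at a closed point above $\Sigma_T$ is
\[
 d+\dim\{\,b\in\Xi_0\mid b_i=0\text{ for all }i\notin T\,\}.
\]
\end{lem}

\begin{proof}
The equations define a finite flat scheme over $Y^d$ whose special fiber is a local complete intersection. Since $p\mid q_j$, the differentials of the equations are unit multiples of the forms $\sum_ib_{ji}\,d\Delta_i/\Delta_i$. At a point of type $T$, the forms $d\Delta_i/\Delta_i$ vanish for $i\in T$ and are independent for $i\notin T$. This gives the displayed embedding dimension for this scheme. In particular its special fiber is smooth where $\#T\leq1$, hence normal by Serre's criterion. So the scheme is itself normal, and equals $Y_H^d$. Now apply Lemma \ref{local}.
\end{proof}

\subsection{Surfaces}\label{ss:surf}
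Let $d=2$ and $\Xi\neq0$. Both projections are injective on $\Xi$, so $\Xi$ is cyclic and \eqref{eqns} becomes
\[
 z^m=\Delta_1\Delta_2^{\pm1},\qquad m=\#\Xi.
\]
The subgroup $H$ is exceptional when $m=p$. The only other possibility is $p=2$, $m=4$. By Lemma \ref{normal}, the singular points of $\cS_{H,k}$ are the points above the finite nonempty set $\Sigma_{\{1,2\}}$. Put $w=z-1$.

For $p=3$, \eqref{disc} gives $w^3=u_1^2\pm u_2^2+(\text{higher terms in }u_1,u_2)$. By the Morse lemma this is the singularity $w^3=u_1u_2$, of type $A_2$.

For $p=2$, we have $\Delta_1\Delta_2^{\pm1}-1=u_1^3+(\text{unit})\cdot u_2^3$. Absorbing a cube root of the unit into $u_2$, we obtain
\[
 w^m=u_1^3+u_2^3.
\]
When $m=2$, this is a rational double point of type $D_4$ \cite{Ar77}.

\begin{proof}[Proof of Counterexample \ref{ceg}]
We have just seen that $\cS_H$ is a flat projective family of surfaces whose generic fiber is smooth and whose special fiber has only rational double points. By Artin's theorem \cite[Ths.~1, 2]{Ar74}, after a finite extension of $L$ any such family receives a morphism from a smooth proper algebraic space, which is an isomorphism on the generic fiber and the minimal resolution on the special fiber.
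\end{proof}

\begin{lem}\label{four}
If $p=2$, $d=2$, and $m=4$, then $S_H$ does not have potentially good reduction.
\end{lem}

\begin{proof}
Let $\cZ$ be a smooth proper model. By Lemmas \ref{morph} and \ref{normal}, $f_k\colon\cZ_k\to\cS_{H,k}$ is a resolution of a normal surface. By flatness both surfaces have the same coherent Euler characteristic as $S_H$. Hence $R^1f_{k*}\cO=0$, and the singularities are rational. But a rational surface singularity of multiplicity $3$ has embedding dimension $4$ \cite{Ar66}, so $w^4=u_1^3+u_2^3$ is not rational.
\end{proof}

\subsection{Higher dimension}

\begin{lem}\label{high}
If $d\geq3$ and $\Xi\neq0$, then $S_H$ does not have potentially good reduction.
\end{lem}

\begin{proof}
Suppose that $f\colon\cZ\to\cS_H$ is as in Lemma \ref{morph}. We first show that $f_k$ contracts a divisor.

Let $T$ be minimal among the supports of nonzero elements of $\Xi_0$. The elements supported in $T$ form a line, since two independent ones would have a nonzero combination with smaller support. Choose a closed point $x\in\cS_{H,k}$ above $\Sigma_T$. By Lemma \ref{normal} it has embedding dimension $d+1$. Over a neighborhood of $x$ we therefore have an exact sequence
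\[
 \cO_{\cZ}^{d+1}\to\Omega^1_{\cZ/\cO_L}\to\Omega^1_{\cZ/\cS_H}\to0.
\]
The support $R$ of the last sheaf is nonempty. Otherwise $f$ would be quasi-finite over $x$, hence an isomorphism there by Zariski's main theorem, although $\cS_H$ is not smooth at $x$. As $R$ is defined by the maximal minors of a $d\times(d+1)$ matrix, it has codimension at most $2$ in $\cZ$ \cite{EN}.

On the other hand, $R$ lies in $\cZ_k$. Moreover $f_k$ is birational onto a normal variety, so it is an isomorphism outside a subset of codimension $\geq2$ in $\cS_{H,k}$. Hence the closure of $R$ contains a prime divisor $E\subset\cZ_k$ whose image has codimension $\geq2$.

By the negativity lemma \cite[Lem.~3.39]{KoM}, applied on a normal projective modification of $\cZ_k$, the divisor $E$ has negative degree on some curve contracted by $f_k$. So the class of $E$ is not in the image of
\[
 H^2(\cS_k,\QQ_\ell)\to H^2(\cZ_k,\QQ_\ell).
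\]
By smooth and proper base change, this map is the injection $H^2(S,\QQ_\ell)\to H^2(S_H,\QQ_\ell)$. Matsushima and Shimura \cite{MS} proved that a quotient of $d$ upper half planes by an irreducible, cocompact, torsion-free lattice has the Betti numbers of $(\PP^1)^d$ in all degrees other than $d$. Since $d\geq3$, the injection is bijective, a contradiction.
\end{proof}

\subsection{Reduction of Theorem \ref{main}}\label{ss:red}
We now drop the assumptions on $p$ and $H$. The ``if'' part of the theorem is proved. For the converse it is enough to show the following.

\begin{prop}\label{key}
If $S_H$ has potentially good reduction, then $H$ surjects onto every factor of $\Pi^d$ and contains $(\Pi')^d$.
\end{prop}

Indeed, if $p\geq5$ or $d=1$, this forces $H=\Pi^d$. In the remaining cases, Lemmas \ref{four} and \ref{high} leave only $\Pi^d$ and the exceptional subgroups.

\section{Proof of Proposition \ref{key}}\label{s:proof}

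Throughout this section $\cZ$ is a smooth proper model of $S_H$.

\subsection{The ordinary locus}

\begin{lem}\label{trans}
The group $H$ acts transitively on $\PP^1(\ZZ_p)^d$.
\end{lem}

\begin{proof}
Choose $n$ with $H\supset\Pi(p^n)^d$. Let $D\subset SL_2(\ZZ/p^n)^d$ be a decomposition group at the generic point of $\cS_k$. The irreducible components of $\cS_{H,k}$ correspond to the double cosets of $H$ and $D$, and by Lemma \ref{morph} there is only one. Each $X_i$ is ordinary at the generic point, and $D$ preserves the connected part of $X_i[p^n]$. So $D$ fixes a point of $\PP^1(\ZZ/p^n)^d$. Hence $H$ is transitive on this set, and therefore on $\PP^1(\ZZ_p)^d$.
\end{proof}

\subsection{A genus estimate}
For an open subgroup $K\subset\Pi$, let $X_K$ be the smooth compactification of the corresponding cover of $Y_L$.

\begin{lem}\label{genus}
Suppose that $K\neq\Pi$ and that $K$ is transitive on $\PP^1(\ZZ_p)$. Then for large $L$, the function field of $X_K$ has a divisorial valuation which is centered at a supersingular point of $Y_k$ and whose residue curve has positive genus.
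\end{lem}

\begin{proof}
Put $p^n=[U:U\cap K]$. By transitivity, every conjugate of $U$ in $\Pi$ is a conjugate by $K$. So $K$ contains all conjugates of $U^{p^n}$. The conjugates of $U$ generate $\Pi$, whence $n\geq1$. The conjugates of $U^{p^n}$ generate $\Pi(p^n)$: they include the upper and lower unipotent elements of $\Pi(p^n)$, and the diagonal ones are obtained by row and column reduction from $\bigl(\begin{smallmatrix}1+a&-a\\a&1-a\end{smallmatrix}\bigr)$ with $a\in p^n\ZZ_p$. Thus $K\supset\Pi(p^n)$, which is a case of Wohlfahrt's theorem on cusp widths.

Let $K_0\subset(\ZZ/p^n)^\times$ be the image of $B\cap K$ under a diagonal entry, and let $e$ be its index. Then
\[
 [\Pi:K]=[B:B\cap K]=p^ne.
\]
Let $g$ be the genus of $Y$, let $c$ be its number of cusps, and let $\delta>0$ be the degree of the Hodge bundle, so that $2g-2+c=2\delta$. The inertia groups at the cusps are conjugates of $U$. Hence $X_K$ has $ec$ cusps, and its genus $g_K$ satisfies
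\begin{equation}\label{gK}
 2g_K-2+ec=2p^ne\delta.
\end{equation}

We recall the following from \cite[Chs.~10, 12, 13]{KM}. The normalized model of $X_{\Pi(p^n)}$ is smooth away from the supersingular points. Its special fiber is a union of copies of the Igusa curve $\Ig$ of level $p^n$, indexed by $\PP^1(\ZZ/p^n)$. The stabilizer $B$ of a component acts on it through a diagonal entry. Finally,
\[
 2g(\Ig)-2+\varphi(p^n)c=p^n\varphi(p^n)\delta.
\]
It follows that the normalized model of $X_K$ has a single component, whose geometric genus $g'$ is the genus of $\Ig/K_0$. The Hurwitz inequality for $\Ig\to\Ig/K_0$ gives
\[
 2g'-2+ec\leq p^ne\delta.
\]
Comparing with \eqref{gK}, we find $g'<g_K$.

By local--global compatibility for modular forms \cite{Ca}, the monodromy operator on $H^1(X_K)$ can be nonzero only on automorphic representations whose component at $p$ is a twist of the Steinberg representation. On $SL_2(\QQ_p)$ such a component is $C^\infty(\PP^1(\QQ_p))$ modulo constants, and by transitivity it has no $K$-fixed vector. So the Jacobian of $X_K$ has potentially good reduction. In a semistable model dominating the normalized model, the genera of the components therefore add up to $g_K$.

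Since $g'<g_K$, some component of positive genus maps to a closed point. This point cannot be ordinary or a cusp. If it were, an extension of the valuation to $X_{\Pi(p^n)}$ would be centered at a smooth point, and its residue curve would be rational by (R1).
\end{proof}

\subsection{The projections of $H$}

\begin{lem}\label{surj}
The group $H$ surjects onto every factor of $\Pi^d$.
\end{lem}

\begin{proof}
Suppose that the first projection $K$ of $H$ is a proper subgroup. By Lemma \ref{trans}, Lemma \ref{genus} applies to $K$. It provides a supersingular point $y_1$ and a curve $C$ of positive genus above it. Choose ordinary points $y_2,\dots,y_d$ and a point $x\in\Sigma_{\{1\}}(k)$. Let $\cW$ be a common \'etale neighborhood as in Lemma \ref{local}, and let $D\subset\cW_k$ be a component of the preimage of $\{y_1\}\times Y_k^{d-1}$.

The divisor $C\times Y_k^{d-1}$ defines a valuation of the function field of $X_K\times Y_L^{d-1}$. Pull it back to a valuation centered on $D$, and extend it to the cover defined by $H$. We obtain a divisorial valuation $\nu$ on a component of $\cZ\times_{\cS}\cW$, whose residue field is finite over $k(C\times D)$. It has a center on $\cZ\times_{\cS}\cW$, since this space is proper over $\cW$. The center has codimension $\geq2$, because it maps into $D$, whereas each component of the special fiber dominates a component of $\cW_k$.

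Passing to an \'etale chart at the center replaces the residue field of $\nu$ by a finite extension. By (R1), it then has the form $k'(t)$ with $k'\supset k(D)$. Counting transcendence degrees, $k'$ is algebraic over $k(D)$. Thus $\PP^1_{k'}$ dominates $C_{k'}$, which is impossible.
\end{proof}

\subsection{Completion of the proof}
It remains to show that $H\supset(\Pi')^d$, and we may assume that $d\geq2$. Since $\Pi/\Pi'$ is a cyclic $p$-group, every pro-$p$ quotient of $\Pi$ is cyclic. It follows that $\Pi'$ has no nontrivial pro-$p$ quotient.

Fix $i\neq j$. By Lemma \ref{surj} and Goursat's lemma, the image of $H$ in the $i$th and $j$th factors is the fiber product of two surjections $\phi_i,\phi_j\colon\Pi\to Q$ onto a finite group. By Lemma \ref{trans},
\begin{equation}\label{fact}
 Q=\phi_i(B)\phi_j(B).
\end{equation}
Let $\overline Q$ be the quotient of $Q$ by its largest normal $p$-subgroup. Both maps $\Pi\to\overline Q$ factor through $SL_2(\FF_p)$. If $\overline Q\neq1$, then $\overline Q$ is $SL_2(\FF_p)$ or $PSL_2(\FF_p)$, and the two images of $B$ are normalizers of Sylow $p$-subgroups. They are conjugate proper subgroups. This contradicts \eqref{fact}, since no group is the product of two such subgroups. Hence $Q$ is a $p$-group, and the image of $H$ in any two factors contains $\Pi'\times\Pi'$.

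Given $g_2,\dots,g_d\in\Pi'$, we can therefore find $h_j\in H$ with first coordinate $g_j$ and $j$th coordinate $1$. The iterated commutator of $h_2,\dots,h_d$ is trivial in every coordinate but the first. So $H$ contains the $(d-1)$th term of the lower central series of $\Pi'$ in the first factor, and likewise in the others. A nilpotent quotient of $\Pi'$ has order prime to $p$. Hence
\begin{equation}\label{contain}
 H\supset\bigl(\Pi'\cap\Pi(p)\bigr)^d.
\end{equation}
If $p\geq5$, then $\Pi'=\Pi$ is perfect, so its lower central series is constant and we are done.

If $p\leq3$, let $R$ be the image of $\Pi'$ in $SL_2(\FF_p)$. This is cyclic of order $3$ for $p=2$, and the quaternion group for $p=3$. In both cases $R$ acts on $\PP^1(\FF_p)$ through its Frattini quotient, which acts simply transitively. The subgroup $H\cap(\Pi')^d$ is normal of $p$-power index in $H$. By Lemma \ref{trans}, its orbits on $\PP^1(\FF_p)^d$ all have the same size, and their number is a power of $p$. As $p\nmid(p+1)^d$, there is one orbit. So $H\cap(\Pi')^d$ surjects onto the Frattini quotient of $R^d$, hence onto $R^d$. Together with \eqref{contain}, this proves Proposition \ref{key}, and with it Theorem \ref{main}.\qed

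\section{Further remarks}\label{s:rem}

\subsection{Projective models}
We now prove Theorem \ref{proj}. Let $\mathcal B_{C^p}$ be the disjoint union of the schemes $\cS_H$, taken over all components $\cS$ of the moduli scheme and both exceptional subgroups $H$. Prime-to-$p$ Hecke correspondences preserve the $X_i$, so they lift to finite \'etale correspondences between the $\mathcal B_{C^p}$.

By the Morse lemma over $\cO_L$, the completed local ring of $\mathcal B_{C^p}$ at a nonsmooth point is given by
\[
 u_1u_2=z^3-c=(z-c_1)(z-c_2)(z-c_3),\qquad c\in\cO_L^\times.
\]
This is the familiar smoothing of an $A_2$ singularity. Its class group is $\ZZ^3/\ZZ(1,1,1)$, generated by the divisors $\{u_1=z-c_j=0\}$, and the deck group permutes these cyclically. Blowing them up in any order gives a small resolution which is smooth over $\cO_L$. A class with three distinct coordinates is relatively ample on one of these six resolutions. If a Weil divisor $D$ has such a class at every nonsmooth point, then $\operatorname{Proj}\bigoplus_{m\geq0}\cO(mD)$ is the desired model.

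The deck translates of a nonzero local class span a subgroup of finite index. By taking a general linear combination, it therefore suffices to find, for each nonsmooth point, a divisor which is not Cartier there.

We first do this at one point. By hypothesis the Shimura datum has a subdatum of dimension $1$. For a suitable $C^p$, it defines a smooth embedded curve $C\subset S$ \cite[Lem.~2.1.2]{Ki}. This curve is uniformized by the diagonal in the product of two half planes, so $C^2=2-2g(C)<0$. Its monodromy group in $\Pi^2$ is the graph of conjugation by an element of $GL_2(\ZZ_3)$, and hence lies in an exceptional $H$. The preimage of $C$ in $S_H$ is then a disjoint union of three copies $C_1,C_2,C_3$, and
\[
 (C_1-C_2)\cdot C_1-(C_1-C_2)\cdot C_2=2C^2\neq0.
\]
By \eqref{eqns}, the deck group acts trivially on $\cS_{H,k}$. So $C_1$ and $C_2$ specialize to the same cycle, and every line bundle on $\cS_H$ has the same degree on both. It follows that the closure of $C_1-C_2$ fails to be Cartier at some point $x_0$.

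The locus $\Sigma_{\{1,2\}}$ is the basic locus. By basic uniformization \cite[Th.~6.30]{RZ} and weak approximation at $p$, any two of its points, on any components, are linked by a prime-to-$p$ quasi-isogeny compatible with $\iota$ and $\overline\lambda$. Moreover we may prescribe the induced isomorphisms of $X_1$ and $X_2$ modulo $3$. As in the proof of Lemma \ref{local}, changing one of them by an automorphism of degree $-1$ reverses the sign of $\delta_i$. This replaces $\chi$ by $-\chi$ in one factor, and so interchanges the two exceptional covers.

Hence every nonsmooth point of $\mathcal B_{C^p}$ is linked to $x_0$ by a Hecke correspondence. Choose an open normal subgroup $C'\subset C^p$ such that $\mathcal B_{C'}$ dominates these finitely many correspondences. Pull back the divisor found above along each of them, and translate by $C^p/C'$. We obtain a non-Cartier divisor at every nonsmooth point of $\mathcal B_{C'}$. This proves the theorem for $C'$, and by \'etale pullback for every smaller level.\qed

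\subsection{The special fiber}
Let $H$ be exceptional and let $\cZ$ be the model of \S\ref{ss:surf}. By \eqref{eqns}, $\cS_{H,k}\to\cS_k$ is a universal homeomorphism. Thus the \'etale cover $S_H\to S$ specializes to a purely inseparable map of degree $p$, preceded by the contraction of some trees of $(-2)$-curves. The Euler number of $\cZ_k$ is $p\,c_2(S)$, so there are exactly $(p-1)c_2(S)$ of these curves. They form $c_2(S)/4$ configurations of type $D_4$ when $p=2$, and $c_2(S)$ configurations of type $A_2$ when $p=3$. Their classes are a basis of the orthogonal complement of $H^2(S,\QQ_\ell)$ in $H^2(S_H,\QQ_\ell)$. In other words, all the cohomology that is new at the exceptional level becomes algebraic modulo $p$.

\end{document}
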